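\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\title{Hidden cone points and the simple length spectrum of flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Que}{Question}
\theoremstyle{definition}
\newtheorem{Dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
The flat metric of a holomorphic quadratic differential is determined by the lengths of its simple closed curves. We show that this theorem does not extend to $q$--differentials for any $q \geq 3$. For every $q \geq 8$ and every genus $g \geq 2$, we construct families of unit-area metrics with constant marked simple length spectrum, whose dimension is a definite fraction of that of the whole space. We also show that any set of curves whose lengths determine these metrics contains a curve with at least $\lfloor q/20 \rfloor$ self-intersections. For $3 \leq q \leq 7$ our counterexamples have genus two.
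\end{abstract}

\maketitle

\section{Overview}

In \cite{DLR}, Duchin, Leininger, and Rafi asked for which families of metrics on a surface, and which sets of curves, the lengths of the curves determine the metric. Such a set of curves is called \emph{spectrally rigid} over the family. They proved that the simple closed curves are spectrally rigid over the flat metrics of quadratic differentials, as they are classically over hyperbolic metrics. This paper concerns the same problem for differentials of higher order.

We fix a closed oriented surface $S$ of genus $g \geq 2$. Let $\Flat_q(S)$ be the space of isotopy classes of unit-area flat metrics on $S$ induced by holomorphic $q$--differentials. For $q \geq 2$ it has dimension $4(q+1)(g-1)-2$.

The set of all closed curves is spectrally rigid over $\Flat_q(S)$. This is a theorem of Bankovic and Leininger \cite{BL}, which parallels those of Otal \cite{Otal} and Croke \cite{Croke} for Riemannian metrics. Loving \cite{Loving} proved that it suffices to use the \emph{$q$--simple} curves, which are projections of simple curves from certain cyclic branched covers. To our knowledge, it has remained open for each $q \geq 3$ whether the simple curves themselves suffice. They do not.

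\begin{Thm}\label{main}
The simple closed curves are not spectrally rigid over $\Flat_q(S)$ if
\begin{itemize}
\item $q \geq 8$ and $g \geq 2$, or
\item $q \geq 3$ and $g = 2$.
\end{itemize}
Consequently, they are spectrally rigid over $\Flat_q(S)$ for every $S$ if and only if $q \leq 2$.
\end{Thm}

The genus two statement is a short argument with the hyperelliptic involution. Our main work is for $q \geq 8$, where rigidity fails locally and on an open set.

\begin{Thm}\label{families}
Let $q \geq 8$.
\begin{enumerate}
\item There is a continuous injection of a ball of dimension $4(g-1)(\lfloor q/4 \rfloor - 1) - 1$ into $\Flat_q(S)$ along which every simple closed curve has constant length.
\item There is a non-empty open subset of $\Flat_q(S)$ in which every metric shares its marked simple length spectrum with uncountably many other points of $\Flat_q(S)$.
\end{enumerate}
\end{Thm}

For large $q$, the ball accounts for about a quarter of the dimension of $\Flat_q(S)$. Allowing a bounded number of self-intersections does not restore rigidity.

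\begin{Thm}\label{crossings}
Let $k \geq 1$ and $q \geq 20(k+1)$. There is a continuous injection of a ball of dimension $4g-5$ into $\Flat_q(S)$ along which every closed curve with at most $k$ self-intersections has constant length.
\end{Thm}

\begin{Cor}
Any set of closed curves which is spectrally rigid over $\Flat_q(S)$ contains a curve with at least $\lfloor q/20 \rfloor$ self-intersections. \qed
\end{Cor}

We do not decide the cases with $3 \leq q \leq 7$ and $g \geq 3$. In particular, the problem for cubic differentials in genus at least three is left open.

Birman and Series \cite{BS} showed that the simple geodesics on a hyperbolic surface miss an open set, and it is pointed out in \cite{DLR} that this obstructs simple length rigidity in variable negative curvature. We also alter the metric where simple geodesics do not go. A flat metric, however, can only be altered near its cone points, and every closed curve has a geodesic representative passing through a cone point. We therefore need a \emph{hidden} cone point: one which no simple geodesic comes near. Approximating a hyperbolic metric by flat ones (compare \cite{Bankovic}) suggests that these exist once $q$ is very large in terms of $g$. Our construction is explicit, and the bounds on $q$ do not depend on $g$. The closest earlier construction we know is that of Fu and Leininger \cite{FL}, who use rotational holonomy to produce regions which meet no embedded cylinder. Their result concerns geodesics which avoid the cone points, whereas we must control the singular ones.

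Here is a brief description of the construction. A thrice-punctured sphere carries only six essential simple arcs. We build a flat sphere with three marked points, and a fourth cone point $p$, so that the geodesic representatives of all six arcs miss $p$. We then join $2g-2$ copies of this sphere along short slits at the marked points. Simple geodesics on the resulting surface run close to the six arcs in each copy, so every copy of $p$ is hidden. Splitting these points into cone points of smaller angle gives the deformations.

\subsection*{Organisation}

Section \ref{secbackground} reviews flat metrics and crossings of geodesics. In Section \ref{sechidden} we show how hidden cone points give rise to deformations. The spheres, and the closed surfaces made from them, are constructed in Section \ref{secblocks}, where we prove Theorem \ref{families}. Theorem \ref{crossings} is proved in Section \ref{seccrossings} using a different sphere. Section \ref{secgenustwo} treats genus two and completes the proof of Theorem \ref{main}.

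\subsection*{Convention for angles}

We always write $\theta = 2\pi/q$. A cone point has \emph{order} $m$ if its cone angle is $2\pi + m\theta$.

\section{Background}\label{secbackground}

\subsection{Flat metrics}

An oriented Euclidean cone surface is \emph{$q$--flat} if its holonomy consists of rotations through multiples of $\theta$. Equivalently, away from the cone points it carries a parallel field of $q$ equally spaced unit vectors, which we call \emph{horizontal}. A cone sphere is $q$--flat exactly when all its cone angles are multiples of $\theta$.

We reserve the term \emph{flat surface} for $S$ equipped with a Euclidean cone metric whose cone angles all exceed $2\pi$. The flat surfaces which are $q$--flat are exactly those with metric $|\eta|^{2/q}$, where $\eta$ is a non-zero holomorphic $q$--differential for some complex structure on $S$; see \cite{Bankovic}. We give $\Flat_q(S)$ the quotient topology from the bundle of unit-area $q$--differentials over Teichm\"uller space. An isometry of a flat surface which is homotopic to the identity is a conformal automorphism, and hence is the identity.

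By a \emph{geodesic} on a surface we mean a local geodesic, which may pass through cone points. The universal cover $\wt X$ of a flat surface $X$ is $\CAT(0)$. We shall use the following standard facts; see Chapters II.1--II.6 of \cite{BH}.
\begin{itemize}
\item In a $\CAT(0)$ space, a local geodesic is the unique shortest path between its endpoints.
\item The distance between two linearly parameterised geodesics in a $\CAT(0)$ space is a convex function.
\item A closed geodesic on a flat surface minimises length in its free homotopy class.
\end{itemize}

\subsection{Crossings}

Two complete geodesics in $\wt X$ \emph{cross} if their endpoints on the circle at infinity are distinct and linked. A complete geodesic on $X$ is \emph{simple} if no two of its lifts cross. The self-intersection number of a primitive closed curve is the number of $\pi_1(S)$--orbits of unordered crossing pairs of lifts of a geodesic representative. A geodesic representing a proper power covers a geodesic representing the primitive root, whose self-intersection number is no larger. So when locating the geodesics with at most $k$ self-intersections we need only consider primitive ones.

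\begin{Lem}\label{cross}
Complete geodesics $\ell, \ell' \subset \wt X$ cross in each of the following situations.
\begin{enumerate}
\item They meet transversely at a regular point.
\item There are a compact $\pi_1$--injective subsurface $W \subset X$, a component $\wt W$ of its preimage, and subarcs $\alpha \subset \ell$ and $\alpha' \subset \ell'$ properly embedded in $\wt W$, whose four endpoints are distinct and alternate around $\partial \wt W$.
\end{enumerate}
\end{Lem}

\begin{proof}
In both cases $\ell'$ passes from one side of $\ell$ to the other. In the second case this happens along $\alpha \cap \alpha'$, which is a point or segment in the interior of $\wt W$. As $\ell \cap \ell'$ is convex, the two ends of $\ell'$ lie on opposite sides of $\ell$. Asymptotic rays issuing from a common point coincide, so the four endpoints at infinity are distinct, and therefore linked.
\end{proof}

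\begin{Lem}\label{count}
Let $\wt\gamma$ be a lift of a primitive closed geodesic $\gamma$, and let $T \in \pi_1(S)$. If $T^j \wt\gamma$ crosses $\wt\gamma$ for $1 \leq j \leq n$, then $\gamma$ has at least $n$ self-intersections.
\end{Lem}

\begin{proof}
Let $h$ generate the stabiliser of $\wt\gamma$. The elements $h$ and $T$ do not commute, so they form a basis of a free subgroup of $\pi_1(S)$. If the pairs $\{\wt\gamma, T^i\wt\gamma\}$ and $\{\wt\gamma, T^j\wt\gamma\}$ lie in one orbit, then $T^j \in \langle h \rangle T^{\pm i} \langle h \rangle$. For positive $i$ and $j$ this forces $i = j$.
\end{proof}

\section{Hidden cone points}\label{sechidden}

\subsection{Splitting a cone point}

The following is an explicit form of the familiar operation of breaking up a zero; see \cite{KZ} for abelian differentials and \cite{CG} for higher order.

Let $p$ have cone angle $2\pi + \delta$, where $\delta = \delta_1 + \delta_2 \leq \pi$ and each $\delta_i$ is a positive multiple of $\theta$. Take a Euclidean triangle with base of length $t$ and base angles $\delta_1/2$ and $\delta_2/2$. Its union with its reflection in the base is a kite, and we call the base the \emph{axis} of the kite.

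For small $t$, cut the surface along two segments issuing from $p$ which make an angle of $\pi + \delta/2$ on both sides, and whose lengths are the side lengths of the kite. Sew the kite into this cut. Each of the two copies of $p$ gains an angle of $\pi - \delta/2$ and becomes a regular point. The ends of the axis become cone points with angles $2\pi + \delta_1$ and $2\pi + \delta_2$. We call this operation a \emph{splitting}. It has two real parameters: the size $t$, and the direction of the cut.

A splitting changes the metric only in a small disc, and increases the area by a positive constant times $t^2$. The new surface is still $q$--flat, since its holonomy is generated by that of loops outside the disc and loops around the two new cone points. For small $t$, the axis is the unique shortest saddle connection. Finally, the axis and the cone angles at its ends determine the kite, so the splitting can be undone by removing the kite and regluing.

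\subsection{Deformations}

\begin{Dfn}
A cone point of a flat surface is \emph{$k$--hidden} if it has a neighbourhood disjoint from every closed geodesic whose self-intersection number is at most $k$.
\end{Dfn}

\begin{Prop}\label{deform}
Let $X$ be a flat surface which is $q$--flat and has $N \geq 1$ distinct $k$--hidden cone points of order $m$, where $2 \leq m \leq q/2$. Then there is a continuous injection of a ball of dimension $2N(m-1) - 1$ into $\Flat_q(S)$ along which every closed curve with at most $k$ self-intersections has constant length.
\end{Prop}

\begin{proof}
Choose disjoint closed discs about the hidden points which miss all closed geodesics with at most $k$ self-intersections. Let $n = N(m-1)$. Perform $n$ successive splittings, each of which separates off a cone point of order one, until every hidden point has been replaced by $m$ points of order one. Choose the sizes $t_1 \gg t_2 \gg \dots \gg t_n$ so small that everything takes place inside the discs, and so that after each splitting the new axis is the unique shortest saddle connection.

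These conditions persist when the sizes and directions are varied slightly. We obtain a family $X_u$ of flat surfaces, all $q$--flat, parameterised by a small open ball $U \subset \R^{2n}$. They agree with $X$ outside the discs, which determines their markings. They are glued from polygons depending continuously on $u$, so the family is continuous.

A closed geodesic on $X$ with at most $k$ self-intersections avoids the discs, and so is also a geodesic on $X_u$. Thus its homotopy class has the same length on $X$ and on $X_u$.

Next, suppose $f : X_u \to X_v$ is an isometry respecting the markings. It preserves the shortest saddle connection, and hence carries the last kite to the last kite. Undoing the last splitting, we get an isometry between the surfaces of the previous stage which respects the markings and carries cut to cut. After $n$ steps we reach an isometry of $X$ homotopic to the identity. This is the identity, so the first cuts agree. The surfaces after one splitting then coincide, and the isometry between them is again the identity, so the second cuts agree. Continuing, all the cuts agree, and so $u = v$ as $U$ is small.

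Finally, we have
\[\area(X_u) = \area(X) + \sum_{j=1}^n c_j t_j^2\]
for constants $c_j > 0$. A non-empty level set of the area is therefore a smooth hypersurface in $U$. We restrict to a ball in this hypersurface, and rescale all the metrics by the same factor to have unit area.
\end{proof}

\section{Hiding from simple geodesics}\label{secblocks}

\subsection{Surfaces made from blocks}\label{secglue}

A \emph{block} is a $q$--flat sphere $P$ with four cone points $A$, $B$, $C$, and $p$, where the angle at $p$ exceeds $2\pi$. We call $A$, $B$, and $C$ the \emph{marked points}. Let $\wh P$ be the metric completion of the universal cover of $P \setminus \{A,B,C\}$, and call the added points \emph{vertices}. This is a simply connected Euclidean complex with finitely many shapes of cells, in which every link is a line or a circle of length at least $2\pi$. Hence $\wh P$ is $\CAT(0)$ by the link condition \cite[Chapter II.5]{BH}.

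Fix a connected trivalent graph with $2g-2$ nodes. Take a copy of $P$ for each node, and match its marked points with the three incident half-edges. Given a small $\eps > 0$, we cut a radial slit of length $\eps$ at each marked point as follows. For each edge of the graph, choose the slit at one end so that its outward direction is horizontal, and the slit at the other end so that its inward direction is horizontal. This is possible because every cone angle is at least $\theta$. Orient the two slits in these horizontal directions, and glue the left side of each to the right side of the other.

The result is a closed oriented surface $X_\eps = X_\eps(P)$ of genus $g$, which we identify with $S$. The gluings preserve the horizontal field, so $X_\eps$ is $q$--flat. Each marked point has been identified with the regular end of the partner slit, which increases its angle by $2\pi$. Thus all cone angles exceed $2\pi$, and $X_\eps$ is a flat surface.

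Let $W \subset P$ be the complement of the open discs of radius $2\eps$ about the marked points. Each copy of $W$ is a $\pi_1$--injective pair of pants in $X_\eps$. A component $\wt W$ of its preimage in $\wt X_\eps$ is identified, equivariantly and locally isometrically, with the preimage of $W$ in $\wh P$. We shall use two consequences of this identification.
\begin{itemize}
\item Each boundary line of $\wt W$ lies at distance $2\eps$ from a single vertex of $\wh P$.
\item A geodesic of $\wt X_\eps$ contained in the interior of $\wt W$ is also a geodesic of $\wh P$.
\end{itemize}

\subsection{A sphere whose simple arcs miss a cone point}

Up to homotopy, there are six essential simple arcs in $P \setminus \{A,B,C\}$ with ends at the marked points. Three of them join distinct marked points. The other three are loops, each based at one marked point and separating the remaining two. The \emph{geodesic representative} of an arc is the projection to $P$ of the geodesic in $\wh P$ joining the ends of a lift.

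\begin{Prop}\label{sphere}
Let $q \geq 8$, and let $\delta \leq \pi/2$ be a positive multiple of $\theta$. There is a block $P$, with angle $2\pi + \delta$ at $p$, such that the geodesic representatives of all six simple arcs miss $p$.
\end{Prop}

\begin{proof}
We glue $P$ from four triangles, which we first draw (with overlaps) in $\CC$. Set $\Theta = \theta + \delta \leq 3\pi/4$ and $A^\pm = e^{\pm i\Theta/2}$. Let $L$ be the vertical line through $A^\pm$. Let $C$ be the point of the real axis to the right of $L$ with $\angle A^- C A^+ = \theta$.

We claim that there is a point $p = re^{is}$, with $0 < s < \Theta/2$, which lies strictly to the left of $L$ and satisfies
\begin{equation}\label{wedge}
a := s - \frac{\delta}{2} - \arg(C-p) > 0 \qquad \textrm{and} \qquad b := \arg(A^+ - p) - s - \frac{\delta}{2} > 0.
\end{equation}
Here arguments are taken in $[-\pi/2, \pi/2]$. First place $p$ on $L$, so that $\arg(C-p) < 0$ and $\arg(A^+ - p) = \pi/2$. For $s = \delta/2$ we have $a > 0$ and $b = \pi/2 - \delta \geq 0$. Both are therefore positive when $s$ is slightly less than $\delta/2$. Decreasing $r$ slightly proves the claim.

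Now define
\[B^\pm = -r\,\frac{\sin(\delta/2)}{\sin(\theta/2)}\, e^{i(s \pm \Theta/2)}.\]
The identity $\sin(\theta/2) + \sin(\delta/2)e^{\pm i\Theta/2} = \sin(\Theta/2)e^{\pm i\delta/2}$ gives the first of the relations
\begin{equation}\label{rotations}
p - B^\pm = r\,\frac{\sin(\Theta/2)}{\sin(\theta/2)}\, e^{i(s \pm \delta/2)}, \qquad A^+ - B^+ = e^{i\Theta}(A^- - B^-),
\end{equation}
and the second is immediate. Consider the triangles
\[T_0 = B^- A^- C, \qquad T_1 = B^- C\, p, \qquad T_2 = p\, C A^+, \qquad T_3 = B^+ p\, A^+.\]
Each is non-degenerate, with its vertices listed anticlockwise. For $T_0$, note that $B^-$ lies in the open second quadrant, so that $A^-$ lies below the segment $B^- C$. By \eqref{wedge} and \eqref{rotations}, the path $B^- p\, C$ turns right at $p$ through the angle $a < \pi$, and the path $B^+ p\, A^+$ turns left at $p$ through the angle $b < \pi$. This deals with $T_1$ and $T_3$. For $T_2$, we have $\arg(A^+ - p) - \arg(C-p) = a + b + \delta \in (0,\pi)$.

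Glue these triangles along their common sides $B^- C$, $pC$, and $pA^+$, and glue
\[CA^- \textrm{ to } CA^+, \qquad pB^- \textrm{ to } pB^+, \qquad B^- A^- \textrm{ to } B^+ A^+.\]
The paired sides have equal lengths, by symmetry and by \eqref{rotations}. We obtain a cone sphere $P$, triangulated as a tetrahedron with vertices $A$, $B$, $C$, and $p$. Its cone angles are as follows.
\begin{itemize}
\item At $p$ the angle is $(\pi - a) + (a + b + \delta) + (\pi - b) = 2\pi + \delta$.
\item At $C$, the triangles $T_0$, $T_1$, and $T_2$ lie side by side in the half-plane $\re z \leq C$. The angle is therefore $\angle A^- C A^+ = \theta$.
\item At $B$, the triangles $T_0$ and $T_1$ lie side by side in the half-plane $\re z \geq \re B^-$, so the total angle, including that of $T_3$, is less than $2\pi$. Modulo $2\pi$ it equals
\[\arg(p - B^-) - \arg(A^- - B^-) + \arg(A^+ - B^+) - \arg(p - B^+) \equiv \Theta - \delta,\]
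by \eqref{rotations}. The angle is therefore $\theta$.
\item The angles of the four triangles sum to $4\pi$, so the angle at $A$ is $2\pi - 2\theta - \delta$. This is at least $\pi$.
\end{itemize}
All four angles are multiples of $\theta$, so $P$ is a block.

It remains to find the six geodesics. The three edges $AB$, $BC$, and $CA$ are straight and miss $p$. The loop based at $B$ is homotopic to the path which follows $BA$, circles $A$ once, and returns. Its geodesic representative is the edge $BA$ traversed twice, because the two corresponding lifts of $BA$ meet at a vertex of $\wh P$ with angle $2\pi - 2\theta - \delta \geq \pi$. Likewise, the loop based at $C$ is represented by $CA$ traversed twice.

Finally, $B^-$ and $p$ lie strictly to the left of $L$, so the triangle $A^- C A^+$ is contained in $T_0 \cup T_1 \cup T_2$. Its side $A^- A^+$ gives a straight simple loop at $A$ which separates $C$ from $B$ and misses $p$. This is the sixth geodesic.
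\end{proof}

\subsection{Simple geodesics on the closed surface}

\begin{Prop}\label{hidden}
Let $P$ be a block as in Proposition \ref{sphere}. For all small $\eps$, each copy of $p$ in $X_\eps(P)$ has a neighbourhood disjoint from every complete simple geodesic. In particular, it is $0$--hidden.
\end{Prop}

\begin{proof}
Let $G \subset P$ be the union of the six geodesic representatives, and let $d > 0$ be the distance from $p$ to $G$. Take $\eps < d/4$. The ball of radius $d/2$ about $p$ then lies in the interior of $W$. Suppose a simple geodesic meets a copy of this ball. Choose a lift $\ell$ passing through a point $x \in \wt W$ lying over the ball, and let $\alpha$ be the closure of the component of $\ell \cap \mathrm{int}\, \wt W$ containing $x$.

We first show that $\alpha$ is compact. If not, it contains a ray, whose endpoint $\xi$ lies in the limit set of $\pi_1(W)$. In a hyperbolic metric on $S$, the geodesic with the same endpoints as $\ell$ projects to a simple geodesic. A simple geodesic ray which stays in a hyperbolic pair of pants is asymptotic to a boundary curve. It follows that $\xi$ is an endpoint of a boundary line of $\wt W$. Since $\wt W$ is quasi-isometrically embedded in $\wt X_\eps$, our ray stays a bounded distance from this line in $\wt W$. It is then bounded in $\wh P$, which is impossible for a geodesic ray.

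So the ends of $\alpha$ lie at distance $2\eps$ from vertices $u$ and $v$ of $\wh P$. These are distinct, since balls in $\wh P$ are convex and $x$ lies in the interior of $\wt W$. They therefore determine an essential arc in $P \setminus \{A,B,C\}$.

If this arc is not homotopic to a simple arc, then there is some $h \in \pi_1(W)$ such that $u$, $hu$, $v$, and $hv$ are distinct and the pair $\{hu, hv\}$ links $\{u,v\}$. The endpoints of $\alpha$ and $h\alpha$ then alternate around $\partial \wt W$. By Lemma \ref{cross}, $\ell$ crosses $h\ell$, contradicting simplicity.

Hence the geodesic $[u,v] \subset \wh P$ projects into $G$. By convexity, $\alpha$ lies within $2\eps$ of $[u,v]$. This gives $d \leq d/2 + 2\eps < d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
For (1), let $m = \lfloor q/4 \rfloor \geq 2$ and $\delta = m\theta \leq \pi/2$. By Propositions \ref{sphere} and \ref{hidden}, there is a surface $X_\eps$ with $2g-2$ cone points of order $m$ which are $0$--hidden. Now apply Proposition \ref{deform}.

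For (2), take $\delta = 2\theta$, and let $X$ be $X_\eps$ rescaled to have unit area. Let $D$ be a small closed disc about a copy of $p$ which misses every complete simple geodesic. We represent the points of $\Flat_q(S)$ near $X$ by complex structures and $q$--differentials close to those of $X$.

We claim that on every $Y$ sufficiently near $X$, all simple closed geodesics miss $D$. Otherwise there are surfaces $Y_n \to X$ carrying simple closed geodesics which meet $D$. The distance functions on the universal cover converge locally uniformly, and by cocompactness they are uniformly quasi-isometric. After passing to a subsequence, suitable lifts of these geodesics converge, together with their endpoints, to a complete geodesic of $\wt X$ whose projection meets $D$. This projection is simple since linking is an open condition. The contradiction proves the claim.

Now consider those $Y$ near $X$ on which the double zero $p$ has become two simple zeros. They form an open set, which is non-empty because differentials with simple zeros are dense. As $Y \to X$, the saddle connection $\sigma$ joining the two zeros shrinks, while a ball of definite radius about them remains an embedded disc in $D$ with no other cone points. The geometry of this ball is determined by the length of $\sigma$. So for $Y$ near enough to $X$, the surface $Y$ is obtained from a flat surface $Y_0$ by a splitting with axis $\sigma$, and a splitting of $Y_0$ of the same size in any other direction alters $Y$ only inside $D$.

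This gives a circle of points in $\Flat_q(S)$, all having the simple length spectrum of $Y$. Each point arises from only finitely many directions. Indeed, it has finitely many saddle connections of length $|\sigma|$, and after undoing a splitting along one of them there is at most one isometry to $Y_0$ respecting the markings. The circle therefore contains uncountably many distinct points.
\end{proof}

\begin{Rem}
Our deformations preserve the horizontal field, as well as the metric, near every simple closed geodesic. Any norm on $\R^2$ invariant under rotation by $\theta$ defines a Finsler metric on a $q$--flat surface with a chosen horizontal field, and Pozzetti and Shi \cite[Theorem 1.1]{PS} show that flat geodesics minimise the resulting length. So the simple length spectra of all these Finsler metrics are also constant along our families.
\end{Rem}

\section{Hiding from geodesics with few self-intersections}\label{seccrossings}

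In this section we prove Theorem \ref{crossings}. The idea is that a geodesic which travels deep into a thin cone, and comes out again, must wind around it many times. Fix $k \geq 1$ and $q \geq 20(k+1)$, and now set $\Theta = 5\theta$. Then
\begin{equation}\label{thin}
(k+1)\Theta \leq \frac{\pi}{2} \qquad \textrm{and} \qquad (k+3)\Theta \leq \pi.
\end{equation}

\subsection{A thin block}

Take a triangle $OAC$ with $|OA| = |CA| = 1$ and angles $\Theta/2$ at $O$ and $C$, so that $|OC| = 2\cos(\Theta/2)$. Let $P_0$ be its double. The angle at $A$ is obtuse, so the open unit balls about $O$ and $C$ in $P_0$ are each isometric to the unit ball in a cone of angle $\Theta$.

Let $p$ be the point at a small distance $r \leq 1/20$ from $O$ along the angle bisector at $O$ in one of the two triangles. The geodesic loop at $p$ which circles $O$ once bounds a disc. This disc is an isosceles triangle with apex angle $5\theta$ whose legs have been identified. Replace it by the isosceles triangle with the same base and apex angle $3\theta$, again with its legs identified, and call the new apex $B$. The result is a block $P$, with angles
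\[2\pi - 10\theta \textrm{ at } A, \qquad 3\theta \textrm{ at } B, \qquad 5\theta \textrm{ at } C, \qquad 2\pi + 2\theta \textrm{ at } p.\]
Write $Bp$ for the segment formed by the identified legs.

\begin{Lem}\label{shadow}
If $r$ is small enough, every geodesic continuation of $Bp$ through $p$ has a compact initial segment which meets no further cone point and has $k+1$ transverse self-intersections. The loops cut off at these points wind $1, 2, \dots, k+1$ times around $C$ within the unit ball about $C$.
\end{Lem}

\begin{proof}
A continuation makes an angle of at least $\pi$ with $Bp$ on both sides. By symmetry, it leaves $p$ within an angle $\theta$ of the outward direction of the bisector. Its angle with $OC$ therefore lies in $[\theta/4, 9\theta/4]$, which is a compact subset of $(0, \Theta/2)$.

A ray from $O$ in such a direction meets the interior of the side $CA$. The distance from $C$ to the line containing it is positive and less than $|OC| \sin(\Theta/2) = \sin\Theta$. By compactness, the same is true of the rays from $p$ when $r$ is small.

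Such a ray thus traverses the unit ball about $C$ along a chord which misses $C$ and subtends a developed angle greater than $2\arccos(\sin\Theta) = \pi - 2\Theta$. This is at least $(k+1)\Theta$ by \eqref{thin}. For $1 \leq j \leq k+1$, the two points of the chord at angles $\pm j\Theta/2$ from its midpoint coincide in the cone. The two strands meet there at an angle $j\Theta \in (0,\pi)$.
\end{proof}

We fix $r$ as in the lemma.

\subsection{Geodesics passing near the cone point}

\begin{Prop}\label{khidden}
For all small $\eps$, each copy of $p$ in $X_\eps(P)$ is $k$--hidden.
\end{Prop}

\begin{proof}
Suppose not. Then there are $\eps_n \to 0$ and primitive closed geodesics $\gamma_n$ on $X_{\eps_n}$, each with at most $k$ self-intersections, passing through points $x_n \to p$ in one copy of $P$.

The circle of radius $1/2$ about $O$ in $P_0$ survives in $P$, and has length $\Theta/2$. Let $Z_n$ be the annulus between this \emph{outer} circle and the \emph{inner} circle of radius $2\eps_n$ about $B$. A component $\wt Z_n$ of its preimage is a strip, which we view in both $\wt X_{\eps_n}$ and $\wh P$. In $\wh P$ it lies within a bounded distance of a vertex $\wh B$. We choose lifts so that $\wh B$ is independent of $n$, and so that the lifts $\wt x_n \in \wt Z_n$ converge to a lift $\wh p$ of $p$.

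Let $\wt\gamma_n$ be a lift of $\gamma_n$ through $\wt x_n$, and let $\alpha_n$ be the closure of the component of $\wt\gamma_n \cap \mathrm{int}\, \wt Z_n$ containing $\wt x_n$. It is a bounded geodesic in $\wh P$, and hence compact. By convexity of balls, its ends cannot both lie on the inner boundary. After passing to a subsequence, we are in one of two cases.

Suppose first that both ends of $\alpha_n$ lie on the outer boundary. The outer circle is at distance at least $1/2 - r$ from $p$, so for large $n$ the length of $\alpha_n$ is at least $1 - 3r > \pi/4$. As $\alpha_n$ is a shortest path, its ends are more than $\pi/4$ apart along the outer boundary line. A generator $T$ of the stabiliser of $\wt Z_n$ translates this line by $\Theta/2$, and $(k+1)\Theta/2 \leq \pi/4$ by \eqref{thin}. So the endpoints of $\alpha_n$ and $T^j\alpha_n$ alternate for $1 \leq j \leq k+1$. By Lemmas \ref{cross} and \ref{count}, $\gamma_n$ has at least $k+1$ self-intersections, a contradiction.

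Suppose instead that $\alpha_n$ runs from the inner boundary to the outer one. A subsequence of the $\alpha_n$ then converges to a geodesic in $\wh P$ which starts at $\wh B$, passes through $\wh p$, and continues beyond it. Its projection to $P$ is a continuation of $Bp$. After $p$, the segment given by Lemma \ref{shadow} meets no cone point, and so it lies in the interior of $W$ for large $n$. Straight trajectories depend continuously on their initial conditions, so $\gamma_n$ follows this segment closely for large $n$, and inherits its $k+1$ transverse self-intersections.

Let $T$ now be the element of $\pi_1(S)$ which winds once around $C$ and stabilises the lift of the punctured ball about $C$ traversed by this part of $\wt\gamma_n$. Then $\wt\gamma_n$ meets $T^j \wt\gamma_n$ transversely for $1 \leq j \leq k+1$. Lemmas \ref{cross} and \ref{count} again give a contradiction.
\end{proof}

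\begin{proof}[Proof of Theorem \ref{crossings}]
By Proposition \ref{khidden}, we may apply Proposition \ref{deform} with $N = 2g-2$ and $m = 2$.
\end{proof}

\section{Genus two}\label{secgenustwo}

We finish with the argument which covers all $q \geq 3$ in genus two. It rests on the theorem of Haas and Susskind \cite{HS} that the hyperelliptic involution of a genus two surface fixes the unoriented isotopy class of every simple closed curve.

\begin{Prop}\label{genustwo}
If $g = 2$ and $q \geq 3$, then $\Flat_q(S)$ contains two distinct points with the same marked simple length spectrum.
\end{Prop}

\begin{proof}
Identify $S$ with the compact Riemann surface $y^2 = x^6 - 1$, whose hyperelliptic involution is $\iota(x,y) = (x,-y)$. The holomorphic form $dx/y$ has simple zeros at the two points at infinity, where $y$ has poles of order three. So for $q \geq 3$, the differential
\[\eta = (1+y)\left(\frac{dx}{y}\right)^q\]
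is holomorphic. Let $\varphi$ be the metric $|\eta|^{2/q}$ rescaled to have unit area. By \cite{HS}, the metrics $\varphi$ and $\iota^*\varphi$ give the same length to every simple closed curve.

These metrics lie in one conformal class, so an isometry between them which is homotopic to the identity must be the identity. This would force $|1+y| = |1-y|$ on all of $S$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two failures of rigidity are given by Theorem \ref{families} and Proposition \ref{genustwo}. For $q \leq 2$ we have $\Flat_q(S) \subseteq \Flat_2(S)$, over which the simple closed curves are spectrally rigid by \cite[Theorem 1]{DLR}.
\end{proof}

A splitting needs a hidden point of order at least two, while Proposition \ref{sphere} hides an angle excess of at most $\pi/2$. This is the source of the condition $q \geq 8$, and it leaves the following.

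\begin{Que}
Let $g \geq 3$ and $3 \leq q \leq 7$. Are the simple closed curves spectrally rigid over $\Flat_q(S)$?
\end{Que}

\end{document}
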